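# Non-Gaussian limits for the total edge length of random Delaunay and minimum-weight triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total edge length of two triangulations of uniform random points in a planar convex body. For the Delaunay triangulation we find the limit law of the centred length, for every convex body. It is the sum of a Gaussian variable from the interior and one independent non-Gaussian variable for each line segment in the boundary. The central limit theorem therefore holds exactly for strictly convex bodies, and fails in the square. For the minimum-weight triangulation we prove that the variance is bounded, and that asymptotic normality fails along every subsequence whenever the boundary contains a segment.

## 1 Introduction

### 1.1 Overview

A long-standing programme in geometric probability is to determine the fluctuations of the total length of the classical graphs on a random sample [20, 22]. In the unit square the usual answer is Gaussian. This holds for nearest-neighbour and Voronoi graphs [2, 17], and Su [21] has recently proved it for the shortest tour and the minimal matching. We consider the same question for the two standard triangulations.

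For the *Delaunay triangulation*, the length per unit area on a stationary Poisson process was computed by Miles [14]. Avram and Bertsimas [2] state a central limit theorem for the length in the unit square, by a method that needs the range of dependence to be short. The range is short in the interior, but the triangulation has much longer edges along the boundary [1]. Analyses often avoid these edges by viewing a stationary triangulation through a window, as in [4]. We will see that they change the limit law, so the conclusion of [2] requires a convention that removes them.

The *minimum-weight triangulation* is the shortest one, and is NP-hard to compute [15]. Laws of large numbers are due to Steele [19] and Yukich [23] when extra vertices are allowed, and to Golin [13] for the problem considered here. We know of no earlier result on whether its length is asymptotically normal.

Our approach comes from the work of Georgiou, Tawhari and Wade [12] on directional nearest-neighbour graphs, which builds on that of Penrose and Wade [16]. They split the length into a Gaussian bulk term, a boundary term that converges after rescaling, and a negligible intermediate term, and prove that the first two are asymptotically independent. Triangulations are not considered in those papers, and two changes are needed. First, a point close to a side has neighbours on every scale between the boundary and the bulk, so we partition the triangles instead of the domain. Second, the boundary model is no longer a one-dimensional forest. It is a triangulation in which circles have become parabolas.

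### 1.2 Triangulations and the boundary law

Throughout, $K\subset\mathbb R^2$ is a compact convex set of area $|K|=1$. A *side* of $K$ is a maximal non-degenerate segment in $\partial K$. There are countably many sides $I_i$, possibly none, and their lengths satisfy $\sum_i\ell_i\le\operatorname{per}K$. The body is *strictly convex* if it has no sides.

Let $\mathcal P_\lambda$ be a Poisson process of intensity $\lambda\ge1$ on $K$. Let $\mathcal X_n=\{X_1,\dots,X_n\}$, where the $X_j$ are independent and uniform on $K$. Almost surely these sets are in general position: no three points are collinear and no four are cocircular.

A *triangulation* of a finite set $\mathcal X$ is a maximal plane straight-line graph with vertex set $\mathcal X$. In the Delaunay triangulation, two points are joined if some closed disc contains them and no other point. Its triangles are those whose circumdisc contains no further point. Write $L(\mathcal X)$ for its total edge length, and $L^*(\mathcal X)$ for the least total edge length of a triangulation of $\mathcal X$.

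For a random variable $Y$, put $\widetilde Y=Y-\mathbb EY$. We write $Y_n\Rightarrow Y$ for convergence in distribution together with convergence of second moments.

**Definition 1.1** (Boundary law). Let $\mathcal H$ be a unit-intensity Poisson process on $\mathbb H=[0,1]\times[0,\infty)$. For three points $S\subset\mathbb H$ with distinct abscissae, let $q_S$ be the polynomial of degree at most two whose graph contains $S$. Call $S$ *concave* if $q_S''<0$, and then put
$$\Lambda_\infty(S)=\{(u,v)\in\mathbb H:v\le q_S(u)\}.$$
Let $h_\infty(S)$ be the difference between the largest and smallest abscissae in $S$. For $\varepsilon>0$, let $W_\varepsilon$ be the sum of $h_\infty(S)$ over concave $S$ with $\mathcal H\cap\Lambda_\infty(S)=S$ and $h_\infty(S)>\varepsilon$. By Lemma 4.2 below, $\widetilde W_\varepsilon$ converges in $L^2$ as $\varepsilon\to0$. We denote the limit by $Q$ and its law by $\mathcal Q$.

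### 1.3 Main results

Set $\beta=16/(3\pi)$.

**Theorem 1.2.** *There is a constant $s\in(\beta,\infty)$, not depending on $K$, for which the following hold. Let $Z\sim\mathcal N(0,1)$ and $Q_i\sim\mathcal Q$ be independent.*

*(i) As $\lambda\to\infty$,*
$$\widetilde L(\mathcal P_\lambda)\Rightarrow sZ+\sum_i\ell_iQ_i .$$

*(ii) As $n\to\infty$,*
$$\widetilde L(\mathcal X_n)\Rightarrow\sqrt{s^2-\beta^2}\,Z+\sum_i\ell_iQ_i .$$

*(iii) These limits are Gaussian if and only if $K$ is strictly convex.*

No regularity of $\partial K$ is assumed. The theorem contrasts with Pardon's result [18] that the area and vertex number of the convex hull are asymptotically normal in every planar convex body. A non-normal limit for the perimeter of the hull in a polygon was found by Bräker and Hsing [6]. That fluctuation tends to zero, and does not contribute here.

**Theorem 1.3.** *(i) For every $K$ we have $\sup_n\operatorname{Var}L^*(\mathcal X_n)<\infty$.*

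*(ii) Suppose that $K$ has a side, and let $F$ be $L$ or $L^*$. There is $C<\infty$ such that, for all large $t$,*
$$\liminf_{n\to\infty}\mathbb P\big(\widetilde F(\mathcal X_n)\ge t\big)\ge e^{-Ct\log t}.$$
*Consequently no subsequence of $\widetilde F(\mathcal X_n)/\sqrt{\operatorname{Var}F(\mathcal X_n)}$ converges to a normal law.*

In particular, the minimum-weight triangulation of uniform points in the square does not satisfy a central limit theorem. The boundary is also visible in the mean.

**Theorem 1.4.** *If $K$ is a polygon, then*
$$\mathbb EL(\mathcal P_\lambda)=\frac{32}{3\pi}\sqrt\lambda+\frac67\operatorname{per}(K)\log\lambda+O(1).$$
*The same formula, with $\lambda=n$, holds for $\mathbb EL(\mathcal X_n)$.*

### 1.4 Discussion and open problems

*The limit for the minimum-weight triangulation.* Theorem 1.3 gives tightness and rules out normality when there is a side. We do not prove that $\widetilde L^*(\mathcal X_n)$ converges, or that it is asymptotically normal when $K$ is strictly convex.

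*The boundary law.* In [12, 16] the boundary law solves a distributional fixed-point equation. We know of no such equation for $\mathcal Q$, and we have not evaluated $s$ or $\operatorname{Var}Q$.

*Higher dimensions.* Near a facet of a polytope, spheres become paraboloids. This suggests a non-Gaussian limit for the total $(d-1)$-volume of the $(d-1)$-dimensional Delaunay faces in $\mathbb R^d$. Our covering argument is planar.

### 1.5 Outline of the paper

Section 2 divides the triangles into three families and shows that the intermediate one is negligible. Sections 3 and 4 treat the bulk and the boundary. Section 5 combines them to prove Theorem 1.2(i) and (ii). Section 6 proves Theorems 1.3 and 1.2(iii), and Section 7 proves Theorem 1.4.

Constants $C,c>0$ depend only on $K$ unless indicated. We use the fact that $\Rightarrow$ is convergence in the quadratic Wasserstein metric $d_2$, which satisfies $d_2(Y,Y')\le\|Y-Y'\|_2$.

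## 2 Partitioning the triangles: lenses, boundary, and bulk

### 2.1 Introduction

A Delaunay triangle certifies that a region of $K$ is empty. We cover each such region by a tile of comparable area, so that large tiles rarely contribute and disjoint tiles are independent. This takes the place of the tiles and companions of [12]. Coverings of this kind go back to Bárány and Larman [3]; see also [10].

### 2.2 Lenses and tiles

**Definition 2.1** (Lens). A *triple* is a set $S$ of three non-collinear points of $K$. Let $B(S)$ be its closed circumdisc and $h(S)$ half its perimeter. Its *lens* is $\Lambda(S)=B(S)\cap K$, with area $A(S)$. The triple is *inner* if $B(S)\subseteq K$, and *outer* otherwise. It is *empty* in $\mathcal X$ if $\mathcal X\cap\Lambda(S)=S$.

For a Borel family $\mathcal F$ of triples, let $T(\mathcal X,\mathcal F)$ be the sum of $h(S)$ over the empty $S\in\mathcal F$. Write $T(\mathcal X)$ when $\mathcal F$ consists of all triples. Counting edges gives
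$$L(\mathcal X)=T(\mathcal X)+\tfrac12\operatorname{per}(\operatorname{conv}\mathcal X).$$
For both of our samples the last term is bounded and converges in probability to a constant. It therefore suffices to prove Theorems 1.2(i), (ii) and 1.4 for $T$.

Let $\delta(x)$ be the distance from $x\in K$ to $\partial K$. This function is concave and 1-Lipschitz.

**Lemma 2.2.** *(i) For any $x$ and $\rho,t>0$, the set $\{z\in K:|z-x|\le\rho,\ \delta(z)\le t\}$ has area at most $2\pi\rho t$.*

*(ii) If $S$ is outer, then $\Lambda(S)$ meets $\partial K$, and $\delta\le2A(S)/\operatorname{diam}\Lambda(S)$ on $\Lambda(S)$.*

*Proof.* The level sets of $\delta$ are convex curves, so each has length at most $2\pi\rho$ inside a disc of radius $\rho$. Since $|\nabla\delta|=1$ almost everywhere, the coarea formula gives (i).

In (ii), $B(S)$ meets both $K$ and its complement, and hence meets $\partial K$. For $x\in\Lambda(S)$ it follows that $\delta(x)\le\operatorname{diam}B(S)$. Shrink $B(S)$ towards $x$ until its diameter is $\delta(x)$. The resulting disc lies in both $B(S)$ and $K$. A convex set containing a disc of radius $w$ has area at least $w/2$ times its perimeter, hence at least $w$ times its diameter. Take $w=\delta(x)/2$. ∎

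**Definition 2.3** (Tiling). For $m\in\mathbb N$, a family $\mathcal F$ is *$(J,m)$-tiled* if $\lambda|\Lambda(S)|\ge m-1$ for all $S\in\mathcal F$, and there are at most $J$ Borel sets $R_j$, called *tiles*, such that:

- $\lambda|R_j|\le100m$ for each $j$;
- each tile meets at most 100 tiles;
- the lens of each $S\in\mathcal F$ lies in some tile.

We assign each triple to the first tile containing its lens.

**Lemma 2.4.** *If $\mathcal F$ is $(J,m)$-tiled and $h\le w$ on $\mathcal F$, then*
$$\mathbb ET(\mathcal P_\lambda,\mathcal F)\le CJwe^{-m/2},\qquad\operatorname{Var}T(\mathcal P_\lambda,\mathcal F)\le CJw^2e^{-m/2}.$$

*Proof.* Let $U_j=\#(\mathcal P_\lambda\cap R_j)$. Let $V_j$ be the number of empty triples assigned to $R_j$, and $T_j\le wV_j$ their contribution. Conditioning a lens to be empty makes $U_j$ stochastically smaller. So the Mecke formula gives, for $p\in\{0,3\}$,
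$$\mathbb E[V_jU_j^p]\le\tfrac16(100m)^3e^{1-m}\,\mathbb E(U_j+3)^p\le Ce^{-m/2}.$$
The case $p=0$ bounds the mean. Since $V_j\le U_j^3$, the case $p=3$ gives $\mathbb ET_j^2\le Cw^2e^{-m/2}$. Finally, $T_j$ is determined by $\mathcal P_\lambda\cap R_j$, so the variance is at most $100\sum_j\mathbb ET_j^2$. ∎

From now on $r$ ranges over the powers $2^j$, $j\in\mathbb Z$, not exceeding $2\operatorname{diam}K$. Let $\mathcal I(m)$ be the family of inner triples with $m-1\le\lambda A<m$. Let $\mathcal O(r,m)$ be the family of outer triples with $m-1\le\lambda A<m$ and $r/2<\operatorname{diam}\Lambda\le r$. These classes partition the triples.

**Lemma 2.5.** *The class $\mathcal I(m)$ is $(C\lambda/m,m)$-tiled, with $h\le3\sqrt{m/\lambda}$. The class $\mathcal O(r,m)$ is $(C/r,m)$-tiled, with $h\le2r$.*

*Proof.* The first class has no members unless $m\le\lambda+1$. Take a square grid of mesh $\sqrt{m/\lambda}$, and use the $3\times3$ blocks whose central square meets $K$.

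For the second class, take a maximal $r$-separated subset of $\partial K$. It has at most $C/r$ points. To each of its points $z$ attach the tile
$$\{x\in K:|x-z|\le2r,\ \delta(x)\le4m/(\lambda r)\}.$$
By Lemma 2.2, these tiles have area at most $16\pi m/\lambda$ and every lens of the class lies in one of them. Each tile meets at most 81 tiles, by separation. ∎

### 2.3 Bulk, boundary, and intermediate triples

Fix $\varepsilon>0$ and $M\in\mathbb N$. Partition the plane into squares of side $\lambda^{-1/2}$. Call a square *deep* if it lies in $K$ at distance at least $(\sqrt M+1)\lambda^{-1/2}$ from $\partial K$.

**Definition 2.6.** A triple is a *bulk* triple if $\lambda|B(S)|<M$ and its circumcentre lies in a deep square. It is a *boundary* triple if $h(S)>\varepsilon$ and $\lambda A(S)<M$. All other triples are *intermediate*. The corresponding parts of $T(\mathcal P_\lambda)$ are $T^{\rm blk}$, $T^{\rm bdy}$ and $T^{\rm itm}$.

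Bulk triples are inner. For large $\lambda$, boundary triples are outer, and their lenses have diameter at least $2\varepsilon/3$. By Lemma 2.2(ii),
$$\delta\ge\lambda^{-1/2}\ \text{ on bulk lenses},\qquad\delta\le\frac{3M}{\varepsilon\lambda}\ \text{ on boundary lenses}.\tag{2.1}$$

**Proposition 2.7.** *We have $\limsup_{\lambda\to\infty}\|\widetilde T^{\rm itm}\|_2\le C(\sqrt\varepsilon+e^{-M/4})$.*

*Proof.* We apply Lemmas 2.4 and 2.5 to subfamilies of the classes and add the standard deviations. The partial sums converge in $L^2$ by dominated convergence. There are three kinds of intermediate triple.

(a) Those with $\lambda A\ge M$ contribute at most $C\sum_{m>M}e^{-m/4}(1+\sum_r\sqrt r)\le Ce^{-M/4}$.

(b) The remaining outer triples have $h\le\varepsilon$. They contribute at most
$$C\sum_me^{-m/4}\sum_r\min(\varepsilon,r)\,r^{-1/2}\le C\sqrt\varepsilon .$$

(c) The remaining inner triples have circumcentres within $C_M\lambda^{-1/2}$ of $\partial K$. For each $m\le M$ they need only $C_M\sqrt\lambda$ tiles, so they contribute at most $C_M\lambda^{-1/4}$. ∎

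## 3 Gaussian limits from the bulk

In the bulk the dependence has finite range, as in [2].

**Theorem 3.1.** *There are constants $s_M\ge0$, not depending on $K$, such that $\widetilde T^{\rm blk}\Rightarrow s_MZ$ as $\lambda\to\infty$. Moreover, $s=\lim_{M\to\infty}s_M$ exists and is finite.*

*Proof.* Take a unit-intensity Poisson process on $\mathbb R^2$. For $z\in\mathbb Z^2$, let $\xi_z$ be the sum of $h$ over its Delaunay triangles with circumdisc of area less than $M$ and circumcentre in $z+[0,1)^2$. The field $(\xi_z)$ is stationary, has finite range of dependence, and has all moments.

By scaling, $T^{\rm blk}$ has the law of $\lambda^{-1/2}\sum_{z\in G}\xi_z$, where $G$ indexes the deep squares. For fixed $z$ we have $\#(G\cap(G+z))=\lambda+O(\sqrt\lambda)$. Hence
$$\operatorname{Var}T^{\rm blk}\to s_M^2:=\sum_z\operatorname{Cov}(\xi_0,\xi_z).$$
If $s_M>0$, the central limit theorem for finite-range dependent fields with bounded third moments [8] applies. If $s_M=0$, there is nothing more to prove.

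By (a) and (c) in the proof of Proposition 2.7, the standard deviation of $T^{\rm blk}$ is within $Ce^{-M/4}+o(1)$ of that of the sum over all inner triples. The latter does not involve $M$, so $(s_M)$ is a Cauchy sequence. ∎

## 4 Boundary effects along a side

### 4.1 Introduction

Stretching the direction normal to a side by a factor of order $\lambda$ turns circles into parabolas. Parabolic limits are familiar for random convex hulls [7], where the curvature of the body fixes their shape. Here all curvatures occur together.

Let $W_{\varepsilon,M}$ be the part of $W_\varepsilon$ coming from triples with $|\Lambda_\infty|<M$. Superscripts $(i)$ refer to independent copies $\mathcal H^{(i)}$ of $\mathcal H$.

**Theorem 4.1.** *For fixed $\varepsilon$ and $M$, as $\lambda\to\infty$,*
$$T^{\rm bdy}\Rightarrow\sum_i\ell_iW^{(i)}_{\varepsilon/\ell_i,M}.$$

Only the finitely many sides with $\ell_i>\varepsilon$ contribute to this sum.

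### 4.2 The half-strip model

**Lemma 4.2.** *For each $\varepsilon>0$ we have $W_\varepsilon\in L^2$, and $W_{\varepsilon,M}\to W_\varepsilon$ in $L^2$ as $M\to\infty$. The limit $Q$ in Definition 1.1 exists, and $\|Q-\widetilde W_\varepsilon\|_2^2\le C\varepsilon$.*

*Proof.* Consider concave triples for which $\Lambda_\infty$ has area in $[m-1,m)$ and base of length in $(r/2,r]$, where $r\le1$. By convexity, $\Lambda_\infty$ has height at most $4m/r$. It therefore lies in one of the rectangles
$$[jr,(j+2)r]\times[0,4m/r],\qquad0\le j<1/r.$$
So this class is $(1/r,m)$-tiled with $\lambda=1$, and $h_\infty\le r$ on it. The proof of Lemma 2.4 applies without change.

Only $r>\varepsilon$ contribute to $W_\varepsilon$, which gives the first two claims. The sum in (b) of Proposition 2.7 gives $\operatorname{Var}(W_{\varepsilon'}-W_\varepsilon)\le C\varepsilon$ for $\varepsilon'<\varepsilon$, which gives the rest. ∎

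### 4.3 Convergence to the half-strip model

Let $y_i(x)$ be the distance from $x$ to the line containing $I_i$. Put
$$b=\frac M\varepsilon\Big(7+\frac{6\operatorname{diam}K}\varepsilon\Big),\qquad K_i=\{x\in K:y_i(x)\le b/\lambda\}.$$

**Lemma 4.3.** *For large $\lambda$, the lens of every boundary triple lies in $K_i$ for some $i$ with $\ell_i\ge\varepsilon/2$.*

*Proof.* Suppose that this fails for lenses $\Lambda_n$ along a sequence $\lambda_n\to\infty$. Passing to a subsequence, $\Lambda_n$ converges in the Hausdorff metric to a convex set of diameter at least $2\varepsilon/3$. By (2.1) this set lies in $\partial K$, so it is a segment in some side $I_i$.

Choose two points in the relative interior of the segment, more than $\varepsilon/2$ apart, and points $p_n,p_n'\in\Lambda_n$ converging to them. For large $n$ we have $y_i=\delta\le3M/(\varepsilon\lambda_n)$ at $p_n$ and $p_n'$.

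Any $x\in\Lambda_n$ spans with $p_n,p_n'$ a triangle of area at most $M/\lambda_n$. So $x$ is within $4M/(\varepsilon\lambda_n)$ of a point $p_n+t(p_n'-p_n)$ with $|t|\le2\operatorname{diam}K/\varepsilon$. It follows that $y_i(x)\le b/\lambda_n$, a contradiction. ∎

For a side $I_i$, choose coordinates in which $I_i=[0,\ell_i]\times\{0\}$ and $K$ lies above it. Define
$$\Psi_i(x,y)=(x/\ell_i,\ \lambda\ell_iy).\tag{4.1}$$
This maps $\mathcal P_\lambda$ to a unit-intensity Poisson process on $\Psi_i(K)$. Since $K$ is closed and convex and meets the axis exactly in $I_i$, the indicator of $\Psi_i(K)$ converges almost everywhere to that of $\mathbb H$.

*Proof of Theorem 4.1.* We use only the finitely many $i$ with $\ell_i\ge\varepsilon/2$. For $i\ne j$, the set $K_i\cap K_j$ is empty or has diameter $O(1/\lambda)$. So for large $\lambda$ each boundary triple lies in exactly one $K_i$, which also contains its lens.

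Let $\mathbb H_i=[0,1]\times[0,\ell_ib]$. Then $|\Psi_i(K_i)\,\triangle\,\mathbb H_i|\to0$ and $\lambda|K_i\cap K_j|\to0$. We may therefore couple the processes so that, with probability tending to one,
$$\Psi_i(\mathcal P_\lambda\cap K_i)=\mathcal H^{(i)}\cap\mathbb H_i\quad\text{for all }i.$$

Fix three points $S\subset\mathcal H^{(i)}\cap\mathbb H_i$, and put $S_\lambda=\Psi_i^{-1}(S)$. Clearly $h(S_\lambda)\to\ell_ih_\infty(S)$. The image of $B(S_\lambda)$ has the form
$$\{(u,v):u^2+\gamma^2v^2\le a_0+a_1u+a_2v\},\qquad\gamma=1/(\lambda\ell_i^2).$$
The coefficients solve the linear system expressing equality on $S$. They converge to the solution $(\bar a_0,\bar a_1,\bar a_2)$ for $\gamma=0$. Here $\bar a_2\neq0$, because the abscissae are distinct, and $q_S(u)=(u^2-\bar a_0-\bar a_1u)/\bar a_2$. There are two cases.

- If $\bar a_2>0$, the limiting region is $\{v\ge q_S(u)\}$, which has infinite area in $\mathbb H$. By Fatou's lemma $\lambda A(S_\lambda)\to\infty$, so eventually $S_\lambda$ is not a boundary triple.
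- If $\bar a_2<0$, then $S$ is concave and the sets $\Psi_i(\Lambda(S_\lambda))$ are uniformly bounded. Dominated convergence gives $\lambda A(S_\lambda)\to|\Lambda_\infty(S)|$. Any other given point of $\mathcal H^{(i)}$ eventually lies in $\Psi_i(B(S_\lambda))$ if and only if it lies in $\Lambda_\infty(S)$.

Almost surely there are no ties: $\ell_ih_\infty(S)\ne\varepsilon$, $|\Lambda_\infty(S)|\ne M$, and no fourth point lies on the graph of $q_S$. Also, a triple counted in $W_{\varepsilon/\ell_i,M}$ has $\Lambda_\infty\subset\mathbb H_i$, since the height of $\Lambda_\infty$ is at most $2M\ell_i/\varepsilon$.

Only finitely many triples are involved, so $T^{\rm bdy}$ converges in probability to the stated sum under the coupling. It is bounded by $C\,\#(\mathcal P_\lambda\cap\bigcup_iK_i)^3$, which is bounded in $L^4$. Hence the convergence holds in $L^2$. ∎

## 5 Asymptotic independence and the limit theorem

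### 5.1 Poisson samples

*Proof of Theorem 1.2(i).* By (2.1), $T^{\rm blk}$ and $T^{\rm bdy}$ depend on disjoint parts of $K$ when $\lambda$ is large, and so are independent. Theorems 3.1 and 4.1 give
$$\widetilde T^{\rm blk}+\widetilde T^{\rm bdy}\Rightarrow s_MZ+\sum_i\ell_i\widetilde W^{(i)}_{\varepsilon/\ell_i,M},$$
with independent terms. Now apply Proposition 2.7, and let $M\to\infty$ using Lemma 4.2. This yields
$$\limsup_{\lambda\to\infty}d_2\Big(\widetilde T(\mathcal P_\lambda),\ sZ+\sum_i\ell_iQ_i\Big)\le C\sqrt\varepsilon+\Big(\sum_i\ell_i^2\,\frac{C\varepsilon}{\ell_i}\Big)^{1/2}\le C\sqrt\varepsilon .$$
Let $\varepsilon\to0$. The inequality $s>\beta$ is proved in Lemma 5.3. ∎

### 5.2 Samples of fixed size

We de-Poissonize in the usual way (compare [17]), with estimates that include the boundary. Write $g(n)=\mathbb ET(\mathc X_n)$.

**Lemma 5.1.** *As $n\to\infty$, $g(n+1)-g(n)\sim\beta/\sqrt n$.*

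*Proof.* Let $\Theta(a)$ be the integral of $h\,\mathbf 1\{A<a\}$ over ordered triples in $K^3$. By translation invariance and scaling, the inner triples contribute
$$\kappa a^{5/2}+O(a^3)\tag{5.1}$$
for an absolute constant $\kappa$. The error accounts for circumcentres within $\sqrt a$ of $\partial K$.

In a stationary Poisson–Delaunay triangulation of unit intensity, the length per unit area is $32/(3\pi)=2\beta$ [14]. The Mecke formula therefore identifies $\kappa$:
$$\tfrac16\int_0^\infty e^{-a}\,d(\kappa a^{5/2})=2\beta.\tag{5.2}$$

For outer triples, use the tiles of $\mathcal O(r,1)$ with $\lambda=1/a$. Each has area at most $C\min(a,r^2)$, so these triples contribute at most $C\sum_r\min(a,r^2)^3=O(a^3\log(1/a))$. Thus $\Theta(a)\sim\kappa a^{5/2}$ as $a\to0$.

The Abelian theorem for Laplace transforms now gives, for $p\in\{0,1\}$,
$$\int a^p(1-a)^{n-3}\,d\Theta(a)\sim\tfrac52\kappa\,\Gamma(p+\tfrac52)\,n^{-p-5/2}.$$
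Hence $g(n)=\binom n3\int(1-a)^{n-3}d\Theta(a)\sim2\beta\sqrt n$, and
$$g(n+1)-g(n)=\frac1{n-2}\binom n3\int\big(3-(n+1)a\big)(1-a)^{n-3}\,d\Theta(a)\sim\Big(3-\frac52\Big)\frac{g(n)}n.\qquad∎$$

**Lemma 5.2.** *For $3\le n\le k\le2n$,*
$$\operatorname{Var}\big(T(\mathcal X_k)-T(\mathcal X_n)\big)\le C\sqrt{(k-n)/n}.$$

*Proof.* Take $\lambda=n$, and let $\mathcal F$ be $(J,m)$-tiled with $h\le w$. Write $G=T(\mathcal X_k,\mathcal F)-T(\mathcal X_n,\mathcal F)$ as a sum of contributions $G_j$ from the tiles. A superscript $(i)$ means that $X_i$ has been deleted from both samples. The Efron–Stein inequality [5] gives
$$\operatorname{Var}G\le\sum_{i\le k}\mathbb E(G-G^{(i)})^2.$$

Let $U_j=\#(\mathcal X_k\cap R_j)$, and let $E_j$ be the event that $R_j$ contains one of $X_{n+1},\dots,X_k$. Let $V_j$ count the triples $S\subset\mathcal X_k$ assigned to $R_j$ for which $\Lambda(S)\setminus S$ contains at most one point of $\mathcal X_n$. Then
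$$|G_j-G_j^{(i)}|\le2wV_j\,\mathbf 1\{X_i\in R_j\}\,\mathbf 1_{E_j}.$$
Each point lies in at most 100 tiles, and $V_j\le U_j^3$. By Hölder's inequality,
$$\operatorname{Var}G\le Cw^2\sum_j(\mathbb EU_j^{28})^{1/4}\,\mathbb P(V_j>0)^{1/4}\,\mathbb P(E_j)^{1/2}.$$

Here $\mathbb EU_j^{28}\le Cm^{28}$ and $\mathbb P(E_j)\le100m(k-n)/n$. A binomial variable with parameters $n-3$ and $A$ is at most one with probability at most $2(1-A/2)^{n-3}$. Hence $\mathbb P(V_j>0)\le\mathbb EV_j\le Cm^3e^{-m/2}$, and
$$\operatorname{Var}G\le CJw^2e^{-m/10}\sqrt{(k-n)/n}.$$
Adding standard deviations over the classes of Lemma 2.5 completes the proof. ∎

Let $N$ be Poisson with mean $n$, independent of the $X_j$, so that $\mathcal X_N$ has the law of $\mathcal P_n$. On the event $|N-n|\le n^{2/3}$, apply Lemmas 5.1 and 5.2 conditionally on $N$. Off this event, use Poisson tail bounds and $T(\mathcal X_k)\le Ck$. We obtain
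$$\big\|T(\mathcal X_N)-T(\mathcal X_n)-\beta(N-n)/\sqrt n\big\|_2\to0.\tag{5.3}$$

**Lemma 5.3.** *We have $s>\beta$.*

*Proof.* We use a local resampling argument of the kind in [2]. Take $K$ to be a disc, so that $\operatorname{Var}T(\mathcal X_N)\to s^2$. By (5.3), $\operatorname{Var}g(N)\to\beta^2$. It suffices to show that $\mathbb E\operatorname{Var}(T(\mathcal X_N)\mid N)\ge c$ for large $n$.

Place $\lfloor cn\rfloor$ disjoint discs of radius $3n^{-1/2}$ in $K$. In each disc use $n^{-1/2}$ as the unit of length, and let $v_1,v_2,v_3$ be equally spaced points at distance 1 from the centre $0$. Call the disc *good* if it contains exactly four sample points $x,x_1,x_2,x_3$, within a small fixed distance $\eta$ of $0,v_1,v_2,v_3$ respectively. This has probability $e^{-9\pi}(\pi\eta^2)^4$.

The circle through $0,v_1,v_2$ has centre $-v_3$ and radius 1. So for small $\eta$, the point $x$ in a good disc has exactly the three Delaunay neighbours $x_j$. Deleting $x$ reduces $T$ by $\sum_j|x-x_j|$.

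Condition on which discs are good and on all points except their central points. This determines $N$. The central points are then independent and uniform, and each sum $\sum_j|x-x_j|$ has conditional variance at least $c/n$, by compactness. The expected number of good discs is of order $n$, which proves the claim. ∎

*Proof of Theorem 1.2(ii).* In (5.3), the variable $\beta(N-n)/\sqrt n$ is independent of $T(\mathcal X_n)$. It has variance $\beta^2$ and converges to $\mathcal N(0,\beta^2)$. Part (i) now gives the result, on dividing characteristic functions and subtracting variances. ∎

## 6 Heavy tails and the minimum-weight triangulation

### 6.1 Introduction

We force $k$ long edges into every triangulation by placing $k+2$ points near a side, at a cost of $e^{-Ck\log k}$ in probability. The main task is to show that the rest of the triangulation cannot compensate. Apart from its optimality, the only fact we use about the minimum-weight triangulation is the following.

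**Diamond property** (Das and Joseph [9]; see also [11]). *If $e$ is an edge of a minimum-weight triangulation of $\mathcal X$, then at least one of the two isosceles triangles with base $e$ and base angles $\pi/8$ has no point of $\mathcal X$ in its interior.*

### 6.2 Voids

To a triple $S$ we attach three sets, called its *voids*. One is the lens $\Lambda(S)$. The other two are $\operatorname{conv}S\cup(\nabla\cap K)$, where $\nabla$ is one of the two isosceles triangles above, based on a longest side of $S$. Almost surely, each triangle of either triangulation has a void containing no sample point except its vertices.

**Lemma 6.1.** *A void of area $A$ and diameter $\rho$ satisfies $\min(\delta,\rho)\le40A/\rho$ at each of its points.*

*Proof.* For lenses, use Lemma 2.2(ii) in the outer case and $\rho^2=4A/\pi$ in the inner case.

Otherwise let $e$ be the base of $\nabla$, so that $\rho\le2|e|$. Every point $z$ of the void projects orthogonally onto $e$, and spans with $e$ a triangle inside the void. So $\operatorname{dist}(z,e)\le2A/|e|$.

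Let $o$ be the midpoint of $e$. The point on the axis of $\nabla$ at distance $\min(\delta(o),|e|/5)$ from $o$ belongs to the void. Hence either $|e|^2\le10A$, which suffices, or $\delta(o)\le2A/|e|$. In the latter case concavity gives $\delta\le4A/|e|$ on $e$, and so $\delta(z)\le6A/|e|$. ∎

Fix $n\ge6$ and a set $\mathcal Y\subset K$ of $k\ge1$ points in general position. A void has *class* $(r,m)$ if $r/2<\rho\le r$ and $m-1\le nA<m$. On such a void,
$$\min(\delta,r)\le160m/(nr).\tag{6.1}$$
For $\theta\ge1$ define
$$R_\theta(x,r,m)=\{z\in K:|z-x|\le\theta r,\ \min(\delta(z),r)\le480m/(nr)\}.$$
Then $n|R_\theta|\le C\theta^2m$. This is immediate if $r^2\le480m/n$, and otherwise follows from Lemma 2.2(i).

Let $\mathcal E(x,r,m)$ be the event that some triple $S\subset\mathcal X_n\cup\mathcal Y$ has a void of class $(r,m)$ that comes within distance $r$ of $x$ and contains no point of $\mathcal X_n\setminus S$. Such a void lies in $R_2(x,r,m)$. A union bound over triples gives $\mathbb P(\mathcal E)\le Ck^3m^3e^{-m/2}$. Put
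$$Y_\theta(x,r,m)=\#\big(\mathcal X_n\cap R_\theta(x,r,m)\big)^2\,\mathbf 1_{\mathcal E(x,r,m)}.$$
By Hölder's inequality,
$$\|Y_\theta(x,r,m)\|_2\le C\theta^4m^2\min(1,k^3m^3e^{-m/2})^{1/4}.\tag{6.2}$$

### 6.3 Deleting and inserting points

Let $F$ be $L$ or $L^*$, and take the corresponding triangulation of $\mathcal X_n\cup\mathcal Y$. Let $F_{\mathcal Y}$ be the total length of its edges that have an endpoint in $\mathcal Y$.

**Lemma 6.2.** *If $\sigma:=\operatorname{diam}\mathcal Y\le k^{-6}$, then*
$$F(\mathcal X_n)\le F(\mathcal X_n\cup\mathcal Y)-F_{\mathcal Y}+\Xi,$$
*where $\Xi\ge0$ and $\mathbb E\Xi\le C\log^3(2k)$.*

*Proof.* Delete $\mathcal Y$ and its edges, and add *new edges* to obtain a triangulation of $\mathcal X_n$. If $F=L$, the surviving edges are Delaunay edges of $\mathcal X_n$, so we may complete to the Delaunay triangulation. If $F=L^*$, any completion will do. It remains to bound the total length of the new edges.

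Let $vw$ be a new edge of length $\rho$, and let $p$ be a point of its middle third farthest from $\mathcal Y$. Then
$$\operatorname{dist}(p,\mathcal Y)\ge\max\big(\rho/6-\sigma,\ \rho/(7k)\big).$$
The first bound holds at one end of the middle third. The second holds because $k$ discs of radius $\rho/(7k)$ cannot cover the middle third.

The edge $vw$ crosses no surviving edge. So $p$ lies in a triangle of the original triangulation that has a vertex $y\in\mathcal Y$. Let $(r,m)$ be the class of an empty void of that triangle, so that $|p-y|\le r$. By concavity, $\delta(v)$ and $\delta(w)$ are at most $3\delta(p)$. By (6.1), both $v$ and $w$ therefore satisfy the condition on $\delta$ in the definition of $R_\theta$.

Fix $y_0\in\mathcal Y$. There are two cases.

- If $r\ge\sigma$, then $\rho\le12r$, the event $\mathcal E(y_0,r,m)$ occurs, and $v,w\in R_{10}(y_0,r,m)$.
- If $r<\sigma$, then $\rho\le7kr$, the event $\mathcal E(y,r,m)$ occurs, and $v,w\in R_{10k}(y,r,m)$.

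We may therefore take
$$\Xi=12\sum_{r\ge\sigma}\sum_mrY_{10}(y_0,r,m)+7k\sum_{y\in\mathcal Y}\sum_{r<\sigma}\sum_mrY_{10k}(y,r,m).$$
By (6.2), $\mathbb E\Xi\le C(1+k^6\sigma)\log^3(2k)$. ∎

**Lemma 6.3.** *For $x$ in the interior of $K$ and $n\ge6$,*
$$\|L^*(\mathcal X_n\cup\{x\})-L^*(\mathcal X_n)\|_2\le Cn^{-1/2}+C\min\big(1,1/(n\delta(x))\big).$$

*Proof.* Take $\mathcal Y=\{x\}$. We claim that the difference is at most, in absolute value,
$$12\sum_{r,m}rY_{10}(x,r,m)\,\mathbf 1\{\min(\delta(x),r)\le160m/(nr)\}.\tag{6.3}$$
For deletion of $x$, this is the preceding proof with $\sigma=0$. The indicator comes from (6.1), since each void used contains $x$.

For insertion, start with a minimum-weight triangulation of $\mathcal X_n$. If $x$ lies in one of its triangles, join $x$ to the three vertices. This costs at most $3r$, where $(r,m)$ is the class of an empty void of that triangle.

If $x$ lies outside the convex hull, join it to the hull vertices $v$ that it sees. Each such $v$ lies on a supporting line separating $x$ from the hull. The disc through $x$ tangent to that line at $v$ contains no other sample point. So $xv$ is a Delaunay edge of $\mathcal X_n\cup\{x\}$, and lies in an empty lens. Grouping these edges by the class of that lens proves (6.3).

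The indicator forces $r\le Cm\max(n^{-1/2},1/(n\delta(x)))$, and also $r\le C$. Now sum (6.2) with $k=1$. ∎

*Proof of Theorem 1.3(i).* We have $|\{\delta\le t\}|\le Ct$. So the square of the bound in Lemma 6.3 has integral at most $C/n$ over $K$. The Efron–Stein inequality gives $\operatorname{Var}L^*(\mathcal X_{n+1})\le C$. ∎

For both $F=L$ and $F=L^*$ we now know that
$$\sup_n\operatorname{Var}F(\mathcal X_n)<\infty,\qquad\mathbb EF(\mathcal X_{n+1})-\mathbb EF(\mathcal X_n)\to0.\tag{6.4}$$
For $L$ this follows from Theorem 1.2(ii) and Lemma 5.1. For $L^*$ it follows from Lemma 6.3.

### 6.4 Forcing long edges

*Proof of Theorem 1.3(ii).* Take a side of length $\ell$, and use the coordinates $(u,v)$ of (4.1) with $\lambda=n$. Fix a large $k$ and let $n\to\infty$. Let $D$ be the part of $K$ where $v\le5$, so that $n|D|\to5$.

Inside $D$, define two *anchor* regions $[0.1,0.2]\times[1,2]$ and $[0.8,0.9]\times[1,2]$. Define also $k$ *chain* regions
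$$\big\{|u-\tfrac12-jk^{-8}|\le k^{-9},\ \ |v-3-(u-\tfrac12)^2|\le k^{-17}\big\},\qquad1\le j\le k.$$
Let $E_k$ be the event that $D$ contains exactly $k+2$ sample points, one in each region. Let $E_0$ be the event that $D$ contains exactly two sample points, one in each anchor region. Then
$$\mathbb P(\mathcal X_n\in E_k)\to\tfrac1{100}e^{-5}(4k^{-26})^k,\qquad\mathbb P(\mathcal X_{n-k}\in E_0)\to\tfrac1{100}e^{-5}.$$

Given $E_k$, the sample has the law of $\mathcal X^0\cup\mathcal Y$. Here $\mathcal X^0$ is $\mathcal X_{n-k}$ conditioned on $E_0$, and $\mathcal Y$ consists of independent uniform points in the chain regions. For large $k$ and $n$, the Euclidean diameter of $\mathcal Y$ is at most $k^{-6}$.

Through a chain point with abscissa $u$, draw the line of slope $2(u-\frac12)$ in the $(u,v)$ coordinates. Every other chain point lies strictly above this line, because $k^{-16}/4>2k^{-17}$. Across $K$ the line stays between heights 2 and 5. So the two anchor points are the only sample points below it.

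In any triangulation, the triangles at a vertex cover a neighbourhood of that vertex in the convex hull. Some edge from the chain point therefore goes strictly below the line, and must end at an anchor point. Such an edge has length at least $\ell/4$. Thus $F_{\mathcal Y}\ge k\ell/4$, and Lemma 6.2 gives
$$F(\mathcal X^0\cup\mathcal Y)\ge F(\mathcal X^0)+k\ell/4-\Xi .$$

Conditioning on $E_0$ multiplies probabilities by at most a constant. By (6.4), Lemma 6.2, and the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have both
$$F(\mathcal X^0)\ge\mathbb EF(\mathcal X_n)-C\qquad\text{and}\qquad\Xi\le C\log^3k,$$
provided that $n$ is large in terms of $k$. For all large $k$ it follows that
$$\liminf_{n\to\infty}\mathbb P\big(\widetilde F(\mathcal X_n)\ge k\ell/5\big)\ge e^{-Ck\log k}.$$
Taking $k=\lceil5t/\ell\rceil$ proves the tail bound.

The variances are bounded. So a normal limit along a subsequence would force the limit inferior in the theorem to be at most $e^{-ct^2}$ for large $t$, which contradicts the tail bound. ∎

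*Proof of Theorem 1.2(iii).* If there are no sides, both limits are Gaussian. If there is a side, Theorem 1.3(ii) shows that the limit in (ii) is at least $t$ with probability at least $e^{-Ct\log t}$, so it is not Gaussian. The limit in (i) is obtained by adding an independent centred Gaussian variable, and has at least half this tail. ∎

## 7 The mean in a polygon

*Proof of Theorem 1.4.* By (5.3) it is enough to treat $\mathcal P_\lambda$. By the Mecke formula, (5.1) and (5.2), the inner triples contribute $2\beta\sqrt\lambda+O(1)$ to $\mathbb ET$.

A lens in $\mathcal O(r,m)$ that meets two sides lies within $Cr$ of a vertex. Such triples need only $C$ tiles. By Lemma 2.4 they contribute at most $C\sum_{r,m}re^{-m/2}=O(1)$.

Every other outer lens is a circular segment standing on a single side. Take this side to be $[0,\ell]\times\{0\}$. Give the circle radius $R$ and centre $(z,-R\cos\theta)$, where $0<\theta<\pi$. The lens has area $R^2a(\theta)$, with
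$$a(\theta)=\theta-\sin\theta\cos\theta=\tfrac23\theta^3(1+O(\theta^2)).$$
Let $\psi(R,\theta)$ be the measure of the set of $z$ for which this segment lies in $K$ and meets no other side. Its diameter is comparable to $\rho=R\theta$, so
$$|\psi-\ell\,\mathbf 1\{\rho\le1\}|\le C\rho\,\mathbf 1\{\rho\le C\}.\tag{7.1}$$

Let $\Delta(\phi)$ and $h(\phi)$ be the area and half-perimeter of the triangle with vertices at angles $\phi_1,\phi_2,\phi_3$ on the unit circle. Put $G(\theta)=\int_{[-\theta,\theta]^3}\Delta h\,d\phi$. If the gaps between consecutive angles are $p$ and $q$, then $\Delta h=\frac14pq(p+q)^2(1+O(\theta^2))$. Integrating,
$$G(\theta)=\tfrac{16}{21}\theta^7(1+O(\theta^2)).$$

When a triple is parametrized by its circumcentre, circumradius and angles, the Jacobian is $2R^3\Delta(\phi)$. By the Mecke formula, the side contributes
$$\frac{\lambda^3}3\int_0^\pi\!\!\int_0^\infty\psi\,R^5G(\theta)\sin\theta\,e^{-\lambda R^2a(\theta)}\,dR\,d\theta=\int_0^\infty\frac{t^2e^{-t}}2\int_0^\pi\psi f(\theta)\,d\theta\,dt .$$
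Here $t=\lambda R^2a(\theta)$ and
$$f(\theta)=\frac{G(\theta)\sin\theta}{3a(\theta)^3}=\frac6{7\theta}+O(1).$$

Now $\rho^2$ is comparable to $t/(\lambda\theta)$. So by (7.1) the inner integral equals $\frac67\ell\log^+(\lambda/t)+O(1)$, uniformly in $t$ and $\lambda$. Integrating in $t$ gives $\frac67\ell\log\lambda+O(1)$, and summing over the sides completes the proof. ∎

## References

[1] E. M. Arkin, A. Fernández Anta, J. S. B. Mitchell and M. A. Mosteiro. Probabilistic bounds on the length of a longest edge in Delaunay graphs of random points in $d$-dimensions. *Comput. Geom.* 48 (2015).

[2] F. Avram and D. Bertsimas. On central limit theorems in geometrical probability. *Ann. Appl. Probab.* 3 (1993).

[3] I. Bárány and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. *Mathematika* 35 (1988).

[4] M. Bern, D. Eppstein and F. Yao. The expected extremes in a Delaunay triangulation. *Internat. J. Comput. Geom. Appl.* 1 (1991).

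[5] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[6] H. Bräker and T. Hsing. On the area and perimeter of a random convex hull in a bounded convex set. *Probab. Theory Related Fields* 111 (1998).

[7] P. Calka, T. Schreiber and J. E. Yukich. Brownian limits, local limits and variance asymptotics for convex hulls in the ball. *Ann. Probab.* 41 (2013).

[8] L. H. Y. Chen and Q.-M. Shao. Normal approximation under local dependence. *Ann. Probab.* 32 (2004).

[9] G. Das and D. Joseph. Which triangulations approximate the complete graph? In *Optimal Algorithms*, Lecture Notes in Comput. Sci. 401, Springer, 1989.

[10] O. Devillers, M. Glisse and X. Goaoc. Complexity analysis of random geometric structures made simpler. *Proc. 29th Symposium on Computational Geometry*, 2013.

[11] R. L. Drysdale, S. McElfresh and J. S. Snoeyink. On exclusion regions for optimal triangulations. *Discrete Appl. Math.* 109 (2001).

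[12] N. Georgiou, Q. M. Tawhari and A. Wade. Gaussian and non-Gaussian limits for the total edge-length of random directional nearest-neighbour graphs. arXiv:2610.40140 (2026).

[13] M. J. Golin. Limit theorems for minimum-weight triangulations, other Euclidean functionals, and probabilistic recurrence relations. *Proc. 7th ACM–SIAM Symposium on Discrete Algorithms*, 1996.

[14] R. E. Miles. On the homogeneous planar Poisson point process. *Math. Biosci.* 6 (1970).

[15] W. Mulzer and G. Rote. Minimum-weight triangulation is NP-hard. *J. ACM* 55 (2008).

[16] M. D. Penrose and A. R. Wade. On the total length of the random minimal directed spanning tree. *Adv. in Appl. Probab.* 38 (2006).

[17] M. D. Penrose and J. E. Yukich. Central limit theorems for some graphs in computational geometry. *Ann. Appl. Probab.* 11 (2001).

[18] J. Pardon. Central limit theorems for random polygons in an arbitrary convex set. *Ann. Probab.* 39 (2011).

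[19] J. M. Steele. Optimal triangulation of random samples in the plane. *Ann. Probab.* 10 (1982).

[20] J. M. Steele. *Probability Theory and Combinatorial Optimization*. SIAM, 1997.

[21] Z.-Y. Su. A boundary comparison method for Gaussian fluctuations in planar Euclidean optimization. arXiv:2611.31241 (2026).

[22] J. E. Yukich. *Probability Theory of Classical Euclidean Optimization Problems*. Lecture Notes in Math. 1675, Springer, 1998.

[23] J. E. Yukich. Asymptotics for the length of a minimal triangulation on a random sample. *Ann. Appl. Probab.* 9 (1999).
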